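\documentclass[10pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{The three-dimensional ball is a limit of reduced polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the ball in $\R^3$ is a Hausdorff limit of reduced polytopes. So is every body of constant width whose radii of curvature are close enough to those of the ball, and the same holds in every three-dimensional normed space whose unit sphere is $C^2$ and positively curved. In particular, all these spaces contain reduced polytopes of infinitely many combinatorial types. The restriction on the radii of curvature cannot be dropped. We also construct reduced polytopes in $\R^3$ of fixed thickness and arbitrarily large volume, so Lassak's area bound for reduced polygons has no analogue for polyhedra.
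\end{abstract}

\section{Introduction}
For a convex body $C\subset\R^d$, write
\[
 h_C(u)=\max_{x\in C}x\cdot u,\qquad w_C(u)=h_C(u)+h_C(-u)
\]
for its \emph{support function} and \emph{width}. Let $B$ be the unit ball of a norm, Euclidean unless we say otherwise. The \emph{thickness} of $C$ is $\Delta(C)=\min_{u\ne0}w_C(u)/h_B(u)$, and $C$ is \emph{reduced} \cite{Heil} if no convex body properly contained in it has the same thickness. We normalize the thickness to be $2$, that of $B$. A body $W$ has \emph{constant width} $2$ if $w_W=2h_B$. Such bodies are reduced; see the surveys \cite{LM11,LM14}.

Lassak \cite{L05} proved that reduced polygons have area less than $\pi\Delta^2/4$. The constant is sharp because the regular odd-gons are reduced and converge to the disk. Kominers \cite{K} recently showed that the bound fails for reduced bodies with curved boundary. We ask what remains of the polygonal theory in space. Do reduced polytopes converge to the ball, and is their volume controlled by their thickness?

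Even the existence of a reduced polytope in dimension $d\ge3$, which Lassak asked about in 1990 \cite{L90}, was long open. In these dimensions simplices \cite{MS}, pyramids \cite{AMa} and simple polytopes \cite{AMb} are never reduced. Building on a construction of Polyanskii \cite{P}, Gonz\'alez Merino, Jahn, Polyanskii and Wachsmuth \cite{GJPW} found an example in $\R^3$. They also proved an obstruction, which excludes the duality between vertices and opposite facets that the odd-gons would suggest. We know of no infinite family of combinatorial types in the literature. As for size, Lassak \cite{L03} constructed arbitrarily long reduced bodies of fixed thickness in $\R^3$, but they are not polytopes.

Our main result, Theorem~\ref{thm:main}, is that reduced polytopes do converge to the ball in $\R^3$. The proof uses no rotational symmetry. It applies to every norm with a $C^2$ positively curved unit sphere, and so settles the existence question for all these spaces. It also applies to every body of constant width in a $C^2$ neighborhood of the ball. This has no planar counterpart, since the disk is the only body of constant width that is a limit of reduced polygons. Some restriction on the curvature is needed in every dimension (Theorem~\ref{thm:obstruction}). The second question has a negative answer: reduced polytopes of thickness $2$ in $\R^3$ can have arbitrarily large volume (Theorem~\ref{thm:volume}).

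At small scales, the support function of a polytope near a smooth body is described by a maximum of paraboloids. We solve this model problem with an explicit periodic pattern and show that the solution is stable. Mercator coordinates carry the pattern to the sphere of directions, away from two poles. One additional vertex then takes care of both poles.

We use the following criterion \cite[Theorem~1]{L06}, valid for every norm.

\begin{lemma}[Lassak]\label{lem:crit}
A polytope $P$ is reduced if and only if, for each vertex $v$, there is $u\neq0$ such that $v$ is the only maximizer of $x\cdot u$ on $P$ and $w_P(u)=\Delta(P)h_B(u)$.
\end{lemma}

We also use the Poincar\'e--Miranda theorem \cite{M}: a continuous map $m\colon[-\frac12,\frac12]^s\to\R^s$ has a zero if $t_im_i(t)>0$ whenever $|t_i|=\frac12$.

\section{The construction}\label{sec:pattern}
A \emph{site} is one of the following four points of the plane, or a translate of one by the lattice $20\Z\times21\Z$. Each site $v$ has a height $\alpha_v$ and a marked point $p_v$, which is translated along with it:
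\[
\begin{array}{l|ccc}
 & v&\alpha_v&p_v\\ \hline
 \text{inner sites}&(\pm2,0)&35&(0,\pm1)\\
 \text{outer sites}&(10,\pm10)&51&(10,\pm9)
\end{array}
\]
The translates by $20\Z\times\{21j\}$ form \emph{row} $j$. Put
\[
 \varphi_v(p)=\alpha_v-|p-v|^2,\qquad F=\max_v\varphi_v,\qquad \gamma(x,y)=(x+10,-y).
\]
Sites will become vertices, $\gamma$ will become the antipodal map, and $F+F\circ\gamma$ will measure the excess of the width over $2$.

\begin{lemma}\label{lem:pattern}
We have $F\ge-50$ and $F+F\circ\gamma\ge0$. Equality holds in the second inequality exactly at the points $p_v$ and $\gamma p_v$. On the strip $|y-21j|\le\frac{21}2$, the maximum defining $F$ is attained by a site of row $j$.
\end{lemma}

\begin{proof}
The inner sites and the outer sites each form one orbit of the group generated by the reflections in the sides of $S=[0,10]\times[0,\frac{21}2]$. For a point of $S$, a nearest member of an orbit is the one lying in $S$. Hence
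\[
 F(x,y)=\max\{35-(x-2)^2-y^2,\ 51-(x-10)^2-(y-10)^2\}\qquad\text{on }S,
\]
which proves the last assertion. The two expressions agree on the segment from $(0,9)$ to $(10,1)$. Also $F(\gamma(x,y))=F(10-x,y)$. That segment and its mirror image in $x=5$ cut $S$ into four convex polygons, on each of which $F$ and $F\circ\gamma$ are strictly concave. Up to this mirror symmetry, the values at their vertices are
\[
\begin{array}{c|ccccc}
 p&(0,0)&(0,1)&(0,9)&(0,21/2)&(5,5)\\ \hline
 F(p)&31&30&-50&-197/4&1\\
 F(\gamma p)&-29&-30&50&203/4&1\\ \hline
 \text{sum}&2&0&0&3/2&2
\end{array}
\]
The remaining assertions follow from strict concavity and reflection.
\end{proof}

The two inner sites $(\pm2,0)$ tie at their marked points, which Lemma~\ref{lem:crit} does not allow. We break the tie by a tilt, and give each site a parameter $t_v\in[-\frac12,\frac12]$. For a small $\tau>0$, set
\begin{equation}\label{eq:tilt}
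 \varphi_v^t=\varphi_v+\tau\cdot
 \begin{cases}
  \pm y-\frac5{12}+t_v,&v=(\pm2,0),\\[1mm]
  \bigl(t_v-\frac{103}{216}\bigr)\frac{\pm y-1}{4},&v=(10,\pm10).
 \end{cases}
\end{equation}
The other sites receive the translates of these formulas, with independent parameters $t_v$. Since the added terms are affine,
\[
 \varphi^t_v(p)=\alpha^t_v-|p-c_v|^2,\qquad |c_v-v|\le\tau,\quad |\alpha_v^t-\alpha_v|\le3\tau,
\]
where $c_v$ and $\alpha_v^t$ depend continuously on $t_v$.

\section{Stability}
Let $N\ge11$ be odd. From now on we work on the cylinder $Z=(\R/20N\Z)\times\R$ and take $\gamma$ to be the involution $(x,y)\mapsto(x+10N,-y)$. This differs from the earlier map by a period, so Lemma~\ref{lem:pattern} still holds. Let $V_J$ be the finite set of sites in rows $|j|\le J$, and let $Z_J=\{|y|\le21J+\frac{21}2\}$.

\begin{lemma}\label{lem:stable}
There are absolute constants $\delta,\tau\in(0,\frac1{100})$ with the following property. Let $f_v$, $v\in V_J$, be continuous functions on $Z$ such that
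\begin{equation}\label{eq:close}
 |f_v(p)-\varphi^t_v(p)|\le\tau^2\quad\text{if }|p-v|\le50,\qquad f_v(p)\le-100\quad\text{otherwise}.
\end{equation}
Let $f=\max_v f_v$, let $D_v$ be the closed disk of radius $\delta$ about $p_v$, and put $m_v=\min_{D_v}(f_v+f\circ\gamma)$. Then:
\begin{enumerate}
\item[(a)] $f\ge-51$ on $Z_J$, and $f+f\circ\gamma>0$ on $Z_J$ outside the disks $D_v$ and $\gamma D_v$;
\item[(b)] $t_vm_v>0$ whenever $|t_v|=\frac12$;
\item[(c)] wherever the minimum $m_v$ is attained, $f_v>f_{v'}$ for all $v'\ne v$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are absolute. We choose $\delta$ first and $\tau$ afterwards. Since $f=F+O(\tau)$ on $Z_J$, part (a) follows from Lemma~\ref{lem:pattern} and periodicity.

By translations and the half-turn $p\mapsto-p$, it suffices to prove (b) and (c) for $v=(2,0)$ and $v=(10,10)$. For small $\delta$ and $\tau$, only the sites attaining $F$ at $p_v$ can attain $f$ on $D_v$, and likewise for $\gamma p_v$ and $\gamma D_v$. Write $p=p_v+\tau\omega\in D_v$, with $\omega=(\xi,\eta)$. Expanding \eqref{eq:tilt} gives
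\begin{equation}\label{eq:expand}
 \tau^{-1}\bigl(f_v(p)+f(\gamma p)\bigr)=\Phi(\omega)+O\bigl(\tau+\tau|\omega|^2\bigr)
\end{equation}
for a convex piecewise affine function $\Phi$, which we now compute. In naming points near $\gamma p_v$ we suppress the translation by $10(N-1)$.

\emph{(i)} Let $v=(2,0)$. The sites attaining $F$ at $\gamma p_v=(10,-1)$ are $(2,0)$, $(18,0)$ and $(10,-10)$. With their parameters numbered in this order,
\[
 \Phi=4\xi-2\eta+\tfrac7{12}+t_v+\max\bigl\{-16\xi-2\eta-\tfrac{17}{12}+t_1,\ \ 16\xi-2\eta+\tfrac7{12}+t_2,\ \ 18\eta\bigr\}.
\]
The gradients of the three affine pieces of $\Phi$ span the plane, and average to zero with the positive weights $\frac{21}{40},\frac{11}{40},\frac15$. So $\Phi$ is least at the point $\omega_0$ where the pieces agree, and
\[
 \min\Phi=t_v+\tfrac{21}{40}t_1+\tfrac{11}{40}t_2 .
\]
At $\omega_0$ we have $32\xi=-2+t_1-t_2\ge-3$. The only competitor of $v$ on $D_v$ is $v'=(-2,0)$. Up to an error $O(\tau)$, the value of $\tau^{-1}(f_v-f_{v'})$ within $O(\tau)$ of $\omega_0$ is
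\[
 8\xi+2+t_v-t_{v'}\ge\tfrac14 .
\]

\emph{(ii)} Let $v=(10,10)$, which has no competitor on $D_v$. The sites attaining $F$ at $\gamma p_v=(20,-9)$ are $(30,-10)$, $(10,-10)$, $(18,0)$ and $(22,0)$. With $s_i=2t_i-\frac{103}{108}$,
\begin{multline*}
 \Phi=2\eta+s_v+\max\bigl\{20\xi+2\eta+s_1,\ \ -20\xi+2\eta+s_2,\\
 -4\xi-18\eta+\tfrac{103}{12}+t_3,\ \ 4\xi-18\eta-\tfrac{113}{12}+t_4\bigr\}.
\end{multline*}
The gradients of the first three pieces span the plane, and average to zero with the weights $\frac{21}{50},\frac{19}{50},\frac15$. At the point $\omega_0$ where these pieces agree we have $|\xi|\le\frac1{20}$, so the fourth piece is smaller there. Hence
\[
 \min\Phi=\Phi(\omega_0)=2t_v+\tfrac{21}{25}t_1+\tfrac{19}{25}t_2+\tfrac15t_3 .
\]

\emph{(iii)} In both cases $\omega_0$ is bounded and $\Phi(\omega)\ge\min\Phi+c|\omega-\omega_0|$ with $c>0$. If $t_v=\pm\frac12$, then $\pm\min\Phi\ge\frac1{10}$. Since $\tau|\omega|\le\delta$, the error in \eqref{eq:expand} is $O(\tau+\delta|\omega|)$. For small $\delta$, every minimizer of the left side of \eqref{eq:expand} therefore has bounded $\omega$. There the error is $O(\tau)$, so $\omega=\omega_0+O(\tau)$ and $m_v/\tau=\min\Phi+O(\tau)$. This gives (b) and (c) for small $\tau$.
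\end{proof}

We fix these values of $\delta$ and $\tau$.

\section{Support functions}\label{sec:sphere}
Let $B\subset\R^3$ be the unit ball of a norm with $C^2$ positively curved unit sphere. Equivalently, $h_B$ is $C^2$ away from the origin and $D^2h_B(u)$ is positive definite on $u^\perp$. Call a body $W$ of constant width $2$ \emph{$\varepsilon$-pinched} if $h_W$ is $C^2$ away from the origin and
\[
 (1-\varepsilon)D^2h_B\le D^2h_W\le(1+\varepsilon)D^2h_B .
\]
In the Euclidean case, this says that the principal radii of curvature lie in $[1-\varepsilon,1+\varepsilon]$. Fix a unit vector $n$, the north pole.

\begin{lemma}\label{lem:pole}
There is an absolute constant $C_0$ such that, for $\varepsilon<1/C_0$, every $\varepsilon$-pinched body is a limit of $C_0\varepsilon$-pinched bodies $W$ with $D^2h_W(\pm n)=D^2h_B(\pm n)$.
\end{lemma}

\begin{proof}
The support function of the given body is $h_B+\psi$ with $\psi$ odd. Give $n^\perp$ the inner product $D^2h_B(n)$, and let $q(\xi)$ be the quadratic term in the Taylor expansion of $\psi(n+\xi)$. Then $\|D^2q\|\le\varepsilon$. Let $\chi$ be a standard radial cutoff, equal to $1$ near $0$ and supported in the unit disk. Subtract $\chi(\xi/r)q(\xi)$ from $\psi(n+\xi)$, and extend the change so that $\psi$ stays odd and homogeneous of degree one. The change is $O(r^2)$, and its Hessian is bounded by an absolute multiple of $\varepsilon$. For small $r$, the new function $h_B+\psi$ therefore satisfies the required Hessian bounds. In particular it is convex, so it is the support function of a body of constant width $2$. Now let $r\to0$.
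\end{proof}

Put $\varepsilon_1=10^{-4}\tau^2$, and let $W$ be $\varepsilon_1$-pinched with $D^2h_W(\pm n)=D^2h_B(\pm n)$. The form $D^2h_B$ is a continuous Riemannian metric on the Euclidean unit sphere $S^2$, invariant under $u\mapsto-u$. Choose a smooth invariant metric $g$ that equals it at $\pm n$ and is everywhere within a factor $1\pm\varepsilon_1$ of it. Let $\dist$ denote distance in $g$. By Taylor's formula there is $r_0>0$ such that $R(u,u')=h_W(u)-\nabla h_W(u')\cdot u$ satisfies
\begin{equation}\label{eq:taylor}
 \bigl|2R(u,u')-\dist(u,u')^2\bigr|\le3\varepsilon_1\dist(u,u')^2\qquad\text{if }\dist(u,u')\le r_0 .
\end{equation}
Moreover $R\ge c\dist^2$ on $S^2\times S^2$ for some $c>0$.

By the uniformization theorem there is a conformal diffeomorphism $z$ from $(S^2,g)$ to the Riemann sphere. It turns $u\mapsto-u$ into an anticonformal involution without fixed points. After a M\"obius transformation we may assume that $z(-u)=-1/\overline{z(u)}$ and $z(n)=0$. Define Mercator coordinates $U\colon Z\to S^2\setminus\{\pm n\}$ by
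\[
 z(U(x,y))=e^{k(ix-y)},\qquad k=\frac{\pi}{10N}.
\]
Then $U\circ\gamma=-U$, and the pullback of $g$ is $\lambda^2(dx^2+dy^2)$. Here $\lambda$ is $k/\cosh ky$ times a fixed smooth positive even function on $S^2$. Thus, with $C$ independent of $N$,
\begin{equation}\label{eq:lambda}
 \lambda\circ\gamma=\lambda,\qquad \lambda\le Ck,\qquad |\nabla\log\lambda|\le Ck .
\end{equation}
The last bound says that $\lambda$, viewed on $S^2$ and extended by $0$ at $\pm n$, is $Ck$-Lipschitz for $\dist$.

To each site we assign a point of $\R^3$ and a function on $Z$:
\[
 X_v=\nabla h_W(U(c_v))+\tfrac12\alpha^t_v\lambda(c_v)^2\,U(c_v),\qquad
 f_v=\frac{2}{\lambda^2}\bigl(X_v\cdot U-h_W(U)\bigr).
\]
Since $W$ has constant width $2$, the convex hull $P'$ of the points $X_v$, $v\in V_J$, satisfies
\begin{equation}\label{eq:width}
 w_{P'}(U)-2h_B(U)=\tfrac12\lambda^2\,(f+f\circ\gamma).
\end{equation}

\begin{lemma}\label{lem:transfer}
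For all large $N$, the functions $f_v$ satisfy \eqref{eq:close} for every site $v$ and every $t_v$.
\end{lemma}

\begin{proof}
Write $u=U(p)$, $u'=U(c_v)$ and $r=\dist(u,u')$, so that
\[
 f_v(p)=\lambda(p)^{-2}\bigl(\alpha_v^t\lambda(c_v)^2\,u\cdot u'-2R(u,u')\bigr).
\]
If $|p-v|\le50$, then \eqref{eq:lambda} gives $\lambda(p)=(1+O(k))\lambda(c_v)$ and $r=(1+O(k))\lambda(c_v)|p-c_v|$. By \eqref{eq:taylor},
\[
 |f_v(p)-\varphi_v^t(p)|\le3\cdot51^2\varepsilon_1+O(k)\le\tau^2 .
\]
If $|p-v|>50$, then $r\ge45\lambda(c_v)$, and hence $\lambda(p)\le\lambda(c_v)+Ckr\le r/40$. When $r\le r_0$, \eqref{eq:taylor} gives $f_v(p)\le-r^2/(2\lambda(p)^2)\le-100$. When $r>r_0$, the bound follows from $R\ge cr_0^2$ and $\lambda\le Ck$.
\end{proof}

\section{Reducedness}
\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon_0>0$ with the following property. In every three-dimensional normed space whose unit sphere is $C^2$ and positively curved, every $\varepsilon_0$-pinched body of constant width $2$ is a Hausdorff limit of reduced polytopes of thickness $2$. In particular, this holds for the unit ball.
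\end{theorem}

\begin{proof}
Take $\varepsilon_0=\varepsilon_1/C_0$. By Lemma~\ref{lem:pole}, it is enough to approximate a body $W$ as in Section~\ref{sec:sphere}. We fix a large odd $N$, and then take $J$ large in terms of $N$.

\emph{(i) The extra vertex.} At $n$ we have $D^2h_W=g=a^2|dz|^2$ for some $a>0$, and the corresponding statement holds at $-n$. Hence there is a neighborhood $\mathcal N$ of $n$, depending on $N$ but not on $J$, such that for $u,u'\in\mathcal N$,
\begin{equation}\label{eq:near}
\begin{gathered}
 2R(u,u')\ \text{ and }\ 2R(-u,-u')\ \text{ are }\ (1+O(k^2))\,a^2|z(u)-z(u')|^2,\\
 \lambda=(1+O(k^2))\,ak|z|,\qquad u\cdot u'=1+O(k^2).
\end{gathered}
\end{equation}
Here and in the rest of this proof the implied constants are absolute. Put
\[
 \lambda_J=ake^{-21kJ},\qquad \zeta=\frac{az}{\lambda_J},\qquad r(s)=\frac{e^{-ks}}k,\qquad
 [X](u)=\frac{2}{\lambda_J^2}\bigl(X\cdot u-h_W(u)\bigr).
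\]
The parallel $y=21J+s$ is the circle $|\zeta|=r(s)$. For bounded $s$ and $s'$,
\begin{equation}\label{eq:gap}
 r(s)^2-r(s')^2=2(s'-s)/k+O(1).
\end{equation}
The sphere is the union of $U(Z_J)$ and the two caps $\pm\Omega$, where $\Omega=\{|\zeta|\le r(10.5)\}$. For large $J$ the disk $|\zeta|\le r(0)$ lies in $\mathcal N$. With one more parameter $t_*\in[-\frac12,\frac12]$, define
\[
 \rho=r(10-t_*/2),\qquad X_*=\nabla h_W(n)+\tfrac12\lambda_J^2\rho^2n,\qquad
 P=\conv\bigl(\{X_v:v\in V_J\}\cup\{X_*\}\bigr).
\]

\emph{(ii) Where $X_*$ is a maximizer.} On $\Omega$, \eqref{eq:near} and \eqref{eq:gap} give
\[
 [X_*]=\rho^2-|\zeta|^2+O(1)\ge\frac1{2k}-O(1),
\]
while $[X_v]\le O(1)$ for all $v$ by \eqref{eq:close}. So $X_*$ is the only maximizer on $P$ in every direction of $\Omega$.

On the other hand, $f_*=2\lambda^{-2}(X_*\cdot U-h_W(U))$ satisfies
\begin{equation}\label{eq:apex}
 f_*\le-100\qquad\text{for }y\le21J+9.5 .
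\end{equation}
Indeed, at such points of $\mathcal N$ we have
\[
 f_*=k^{-2}(\rho^2/|\zeta|^2-1)+O(1)\le k^{-2}(e^{-k/2}-1)+O(1).
\]
Outside $\mathcal N$, we have $\lambda_J^2\rho^2\le R(u,n)$ for large $J$, and $\lambda\le Ck\dist(u,n)$. Hence $f_*\le-R(u,n)/\lambda^2\le-c/(Ck)^2$ there. Both bounds are below $-100$ for large $N$.

\emph{(iii) The width on the caps.} Let $m_*=\min_\Omega(w_P-2h_B)$. We claim that $t_*m_*>0$ when $|t_*|=\frac12$.

Let $t_*=\frac12$, so that $\rho=r(9.75)$, and let $u\in\Omega$ have coordinate $\zeta$. Consider the outer sites $v$ on the parallel $y=-21J-10$. For each of them, the coordinate $\zeta'$ of $-U(c_v)$ satisfies $r(10.1)\le|\zeta'|\le r(9.9)$. For one of them, $\zeta$ and $\zeta'$ make an angle $O(k)$, so that $|\zeta-\zeta'|^2=(|\zeta'|-|\zeta|)^2+O(1)$. As $0\le|\zeta|\le|\zeta'|$, we obtain
\[
 [X_*](u)+[X_v](-u)=\rho^2-|\zeta|^2-(|\zeta'|-|\zeta|)^2+O(1)\ge\rho^2-|\zeta'|^2-O(1).
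\]
This is positive by \eqref{eq:gap}. Thus $m_*>0$.

Let $t_*=-\frac12$, so that $[X_*](n)=\rho^2=r(10.25)^2$. If $v\in V_J$ and $-U(c_v)\in\mathcal N$, then its coordinate satisfies $|\zeta'|\ge r(10.1)$, and
\[
 [X_v](-n)=-(1+O(k^2))|\zeta'|^2\le-r(10.1)^2+O(1)<-\rho^2 .
\]
For the other sites, $R(-n,U(c_v))$ is bounded below independently of $J$. It also exceeds $\alpha_v^t\lambda(c_v)^2$, because $\lambda(c_v)\le Ck\dist(-n,U(c_v))$. So $[X_v](-n)\to-\infty$ uniformly as $J\to\infty$, and the same is true of $[X_*](-n)$. Therefore $w_P(n)<2h_B(n)$, and $m_*<0$.

\emph{(iv) Choice of the parameters.} The numbers $m_v$ and $m_*$ depend continuously on the parameters. By Lemmas~\ref{lem:stable}(b) and~\ref{lem:transfer}, step (iii), and the Poincar\'e--Miranda theorem, we can choose the parameters so that all of them vanish.

Then $w_P\ge2h_B$ everywhere. On $\pm\Omega$ this follows from $m_*=0$. On $\pm U(D_v)$ it follows from $m_v=0$ and \eqref{eq:width}, and on the rest of $U(Z_J)$ from Lemma~\ref{lem:stable}(a). Suppose that $p\in D_v$ attains $m_v$. By \eqref{eq:apex} and $f\ge-51$, the point $X_*$ is not a maximizer in either direction $\pm U(p)$. Lemma~\ref{lem:stable}(c) now shows that $X_v$ is the only maximizer in direction $U(p)$, and that $w_P=2h_B$ there. A direction attaining $m_*$ serves $X_*$ in the same way. Hence $\Delta(P)=2$, and $P$ is reduced by Lemma~\ref{lem:crit}.

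Finally let $N\to\infty$. The directions $U(c_v)$ become dense in $S^2$, and the distances from $X_v$ to $\nabla h_W(U(c_v))$ and from $X_*$ to $\nabla h_W(n)$ tend to zero uniformly. So $P\to W$.
\end{proof}

Since the ball is not a polytope, the number of vertices tends to infinity. Each of these spaces therefore has reduced polytopes of infinitely many combinatorial types.

\section{Volume}
For the rest of the paper the norm is Euclidean. Like Lassak's long body \cite{L03}, our next example has its extreme points near circular arcs in two distant parallel planes. The task is to replace the arcs by finitely many points while keeping the body reduced.

\begin{theorem}\label{thm:volume}
There are reduced polytopes of thickness $2$ in $\R^3$ with arbitrarily large volume.
\end{theorem}

\begin{proof}
Let $L$ be large, and put $\varepsilon=1/(4L^2)$, $\sigma=\varepsilon/50$ and $e(\theta)=(\cos\theta,\sin\theta)$.

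\emph{(i) A polygon.} Let $b=(1+\sigma^2/2)\,e(\frac\pi4-\frac\sigma2)$, and let $b'$ be its mirror image in the line $x=y$. For $0\le\theta\le1$, let $H(\theta)$ be the solution near $1$ of
\begin{equation}\label{eq:H}
 H^2=1+\varepsilon G^2,\qquad G=H-b'\cdot e .
\end{equation}
With $G_0=1-\cos(\frac\pi4-\theta)$, we have $G=G_0+O(\varepsilon)$ and $H=1+\frac12\varepsilon G_0^2+O(\varepsilon^2)$ in the $C^4$ norm. So $H+H''>0$, and the lines $\ell_\theta=\{x:x\cdot e(\theta)=H(\theta)\}$ are the tangents of a strictly convex arc.

We choose nodes $0=\theta_0<\dots<\theta_{J+1}$, with steps $\delta_j=\theta_{j+1}-\theta_j$, and let $v_j=\ell_{\theta_j}\cap\ell_{\theta_{j+1}}$. First choose $\theta_1$ so that $v_0=(H(0),0)$. Solving $H(0)\cos\theta_1=H(\theta_1)$ gives
\[
 \delta_0=-(2+o(1))H'(0)=(\sqrt2-1+o(1))\,\varepsilon .
\]
Next choose the last two nodes so that $v_J=b$. Since $H=1+O(\varepsilon^5)$ within $O(\varepsilon)$ of $\frac\pi4$, they are $\frac\pi4-\frac\sigma2\mp(1+o(1))\sigma$. Thus $\theta_J<\frac\pi4<\theta_{J+1}$ and $\delta_J=(0.04+o(1))\varepsilon$. Finally, the function
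\[
 \phi(\theta)=0.3-\int_0^\theta\bigl(2G_0+0.1\bigr)
\]
exceeds $0.06$ on $[0,\frac\pi4]$. Space $\theta_1,\dots,\theta_J$ equally for the measure $d\theta/\phi$, with $J$ chosen so that the common spacing is $\varepsilon+O(\varepsilon^2)$.

Put $\mu_j=2\varepsilon G(\theta_j)/H(\theta_j)$. For some absolute $c>0$,
\begin{equation}\label{eq:steps}
 \delta_j-(1-\mu_j)\delta_{j-1}\le-c\,\varepsilon^2\qquad(1\le j\le J).
\end{equation}
For $1<j<J$, the left side is $\varepsilon^2\phi\,(\phi'+2G_0)+O(\varepsilon^3)=-\varepsilon^2\phi/10+O(\varepsilon^3)$, evaluated at $\theta_j$. For $j=1$ and $j=J$, use $0.3<\sqrt2-1$ and $0.04<0.06$.

Let $K$ be the convex hull of the $v_j$ and their images under the coordinate reflections, and let $K'$ be its mirror image in $x=y$. On $[0,\frac\pi4]$ we have $h_K\ge H$, with equality exactly at $\theta_0,\dots,\theta_J$. On the same interval $h_{K'}=b'\cdot e\le b\cdot e\le h_K$, and the first inequality is strict for $\theta<\frac\pi4$. In particular $G(\theta_j)>0$ for $j\le J$.

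\emph{(ii) Thickness.} Let $P_0$ be the convex hull of $K\times\{L\}$ and $K'\times\{-L\}$. It is invariant under the group $\Gamma$ generated by $x\mapsto-x$, $y\mapsto-y$ and $(x,y,z)\mapsto(y,x,-z)$. For $0\le\theta\le\frac\pi4$,
\[
 w_{P_0}(e(\theta),\eta)=\max\{2h_K,\ h_K+h_{K'}+2L|\eta|\}.
\]
The difference between this and $2\sqrt{1+\eta^2}$ is least exactly at $|\eta|=(h_K-h_{K'})/2L$. By \eqref{eq:H}, its least value has the sign of $h_K-H$. The vertical width is $2L$. So $\Delta(P_0)=2$, and up to sign and $\Gamma$ the only unit directions of width $2$ are
\[
 u_j=\frac{\bigl(e(\theta_j),\,G(\theta_j)/2L\bigr)}{H(\theta_j)},\qquad0\le j\le J .
\]
For $j\ge1$, the face with normal $u_j$ is the edge $[v_{j-1},v_j]\times\{L\}$. The opposite face is the triangle $T_j$ with vertices $(-v_{j-1},L)$, $(-v_j,L)$ and $(-b',-L)$. For $j=0$, the faces are the point $(v_0,L)$ and the triangle $T_0$ spanned by $(-v_0,L)$, $(-b',-L)$ and the mirror image of the latter in $y=0$.

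\emph{(iii) The projection of $(v_j,L)$ lies in the relative interior of $T_j$.} The projection is $(v_j,L)-2u_j$. Its last coordinate shows that its total barycentric weight on the level $-L$ is $\mu_j\in(0,1)$. For $j=0$ the claim follows by symmetry. For $j\ge1$, write $T(x)=x\cdot e'(\theta_j)$. We need
\begin{equation}\label{eq:foot}
 T(v_j)+(1-\mu_j)T(v_{j-1})+\mu_jT(b')<0<(2-\mu_j)T(v_j)+\mu_jT(b').
\end{equation}
Differentiating \eqref{eq:H} at $\theta_j$ gives $(2-\mu_j)H'+\mu_jT(b')=0$. Taylor's formula gives
\begin{align*}
 T(v_j)&=\frac{H(\theta_{j+1})-H(\theta_j)\cos\delta_j}{\sin\delta_j}=H'+\tfrac12(H+H'')\delta_j+O(\varepsilon^3),\\
 T(v_{j-1})&=H'-\tfrac12(H+H'')\delta_{j-1}+O(\varepsilon^3).
\end{align*}
The right inequality in \eqref{eq:foot} follows at once, and the left one follows from \eqref{eq:steps}.

\emph{(iv) Exposing the vertices.} Now fix $L$. Replace $(v_j,L)$ by $a_j=((1+t_j)v_j,\ L+js)$, and move the other vertices so as to preserve $\Gamma$. For small $(s,t)$ the perturbed triangles $T_j$ remain facets, and the distance $d_j$ from $a_j$ to the plane of $T_j$ is a smooth function of $(s,t)$.

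Let $\omega_j>0$ be the barycentric weight of $(-v_j,L)$ in step (iii). The first variation of $d_j$ is the outward normal displacement of $a_j$ plus the barycentric average of the outward normal displacements of the vertices of $T_j$. Hence row $j$ of the matrix $(\partial d_j/\partial t_i)$ at $(0,0)$ has diagonal entry at least $1+\omega_j$, and its other entries have absolute values summing to at most $1-\omega_j$. The matrix is invertible. By the implicit function theorem, for small $s>0$ there is $t=O(s)$ with all $d_j=2$. Call the resulting polytope $P$.

By (iii), the triangle $a_j-T_j\subset P-P$ touches the sphere of radius $2$ at a relative interior point. Thus $P$ has width at least $2$ on a neighborhood of $u_j$ that does not depend on $s$. Away from these neighborhoods and their symmetric images, its width exceeds $2$ for small $s$, by (ii). So $\Delta(P)=2$.

Let $(u,\eta)\in\R^2\times\R$ be the perturbed normal $u_j$, so that $\eta>0$. For $j\ge1$, the facet $T_j$ contains the images of $a_{j-1}$ and $a_j$ under $(x,y,z)\mapsto(-x,-y,z)$. Therefore $(a_j-a_{j-1})\cdot(u,-\eta)=0$, and
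\[
 (a_j-a_{j-1})\cdot(u,\eta)=2s\eta>0 .
\]
So $a_j$ is the only maximizer in this direction, as is already the case for $j=0$. By Lemma~\ref{lem:crit}, $P$ is reduced. Both $K$ and $K'$ contain a fixed disk about the origin, so the volume of $P$ tends to infinity with $L$.
\end{proof}

\section{Relation to the planar theory}
The pinching hypothesis in Theorem~\ref{thm:main} cannot be removed, and in the plane it must be replaced by exact roundness. The planar statement is elementary, and we include it for comparison; the structure of reduced polygons is described in \cite{L90}.

\begin{theorem}\label{thm:obstruction}
For each $d\ge2$ there is $c_d>0$ with the following property. Let $W\subset\R^d$ have constant width $2$ and be a limit of reduced polytopes. Then there is no nonempty open set of directions on which $h_W$ is $C^2$ with all principal radii of curvature at most $c_d$. If $d=2$, then $W$ is a disk.
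\end{theorem}

In particular, no normal cone of $W$ has interior points. This excludes, for example, the Meissner bodies.

\begin{proof}
Let $P_i\to W$ be reduced polytopes, rescaled to have thickness $2$. Put $m=d-1$. For $x\in\R^m$ let
\[
 f_i(x)=h_{P_i}(x,1),\qquad g_i(x)=h_{P_i}(-x,-1),\qquad Q(x)=2\sqrt{1+|x|^2},
\]
and let $f$ and $g$ be the limits of $f_i$ and $g_i$. Then $f_i+g_i\ge Q=f+g$. Call a maximal region on which $f_i$ is affine a \emph{cell}. By Lemma~\ref{lem:crit}, every bounded cell has an interior point at which $f_i+g_i=Q$.

\emph{(i)} Suppose that such an open set of directions exists. After a rotation, $0\le D^2g\le2c_dI$ and $D^2Q\ge I$ on a small ball $\Omega$ about $0$. Below, $C$ depends only on $d$. Let $\nu_i$ be the distributional Laplacian of $g_i$, restricted to $\frac12\Omega$. It is a positive measure, of mass at most $Cc_d|\Omega|$ for large $i$. By the weak-type Hardy--Littlewood maximal inequality, there is $x_i\in\frac14\Omega$ with
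\[
 \nu_i(B(x_i,s))\le Cc_ds^m\qquad\text{for all }s>0 .
\]
Let $A$ be a cell containing $x_i$, and let $r$ be its diameter. For small $c_d$ the function $f$ is strictly convex on $\Omega$, so $r\to0$ as $i\to\infty$.

Subtract from $g_i$ a supporting affine function at $x_i$. The result is convex, nonnegative and zero at $x_i$. Its mean on $\partial B(x_i,4r)$ is a dimensional constant times $\int_0^{4r}s^{1-m}\nu_i(B(x_i,s))\,ds$, hence at most $Cc_dr^2$. By subharmonicity it is at most $Cc_dr^2$ on $B(x_i,2r)$. By convexity, any two subgradients of $g_i$ at points of $A$ then differ by at most $Cc_dr$.

Let $p$ be an interior point of $A$ with $f_i(p)+g_i(p)=Q(p)$. Then $\nabla Q(p)-\nabla f_i(p)$ is a subgradient of $g_i$ at $p$. Choose $q\in A$ with $|q-p|\ge r/2$. We get
\[
 0\le f_i(q)+g_i(q)-Q(q)\le Cc_dr^2-r^2/8,
\]
which is false for small $c_d$.

\emph{(ii)} Let $d=2$. By (i), $W$ has no corner, so the cells shrink uniformly on bounded intervals. Let $p<q$ be interior points of two adjacent cells at which $f_i+g_i=Q$, and let $s$ be the common endpoint of the cells. Since $g_i$ is convex and $f_i+g_i\ge Q$, the jump of $f_i'$ at $s$ is at most
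\[
 \frac{Q(q)-Q(s)}{q-s}-\frac{Q(s)-Q(p)}{s-p}=\tfrac12(q-p)\,Q''(\xi)
\]
for some $\xi\in(p,q)$. Summing and passing to the limit gives $f''\le Q''/2$ as measures. The same holds for $g$. Since $f+g=Q$, the function $f-Q/2$ is affine. This is true after any rotation, so $W$ is a disk.
\end{proof}

\section{Concluding remarks}
Let $\varepsilon^*$ be the supremum of those $\varepsilon$ for which every $\varepsilon$-pinched body in Euclidean $\R^3$ is a limit of reduced polytopes. Theorem~\ref{thm:main} gives $\varepsilon^*>0$. Theorem~\ref{thm:obstruction}, applied to a smoothed Meissner body, gives $\varepsilon^*<1$. The corresponding planar constant is $0$. Our lower bound is very small, and we have not tried to optimize it. The value of $\varepsilon^*$ is open, as is a description of all limits of reduced polytopes.

Our constructions are confined to dimension three. The proof of Theorem~\ref{thm:main} needs conformal coordinates that turn the twice-punctured sphere of directions into a flat cylinder, and these do not exist in higher dimensions. We do not know whether the ball in $\R^d$ is a limit of reduced polytopes when $d\ge4$. Nor do we know whether every three-dimensional normed space, with no curvature assumption, contains a reduced polytope.

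\end{document}
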